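\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.2in]{geometry}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\bn}{\mathbf{n}}
\newcommand{\lan}{\langle}
\newcommand{\ran}{\rangle}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}

\title[A dimension-independent light cone]{A dimension-independent light cone for the Bose-Hubbard model at positive density}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
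We prove a Lieb-Robinson bound for the Bose-Hubbard model with light cone $R\sim t^{3/2}\log t$ in every dimension $d$. The region between the observables need not be empty initially: bounded density suffices, so Mott states are included. The best cone previously known for such states was $R\sim t^d$, up to logarithms. The main new step shows that the on-site interaction prevents occupation numbers from growing faster than linearly in time, up to logarithms. We also treat long-range hopping and on-site interactions of higher degree.
\end{abstract}

\maketitle

\section{Introduction}

A local disturbance of a quantum system needs time to be felt far away. For spin systems, Lieb and Robinson \cite{LR} showed that its effect is exponentially small outside a linear light cone, with a velocity proportional to the norm of the local interactions. For lattice bosons this norm is infinite, and the speed of a signal depends on how many particles it meets. A bound must therefore involve the initial state, and it must allow for particles piling up under the dynamics.

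Faupin, Lemm and Sigal \cite[Theorem 1.1]{FLS} obtained a linear light cone for the Bose-Hubbard model when the annulus separating the two observables is initially empty. This hypothesis excludes states of positive density, such as Mott states. For those, Kuwahara, Vu and Saito \cite{KVS} found the cone $R\sim t^d$, up to logarithms, and a time-dependent protocol which attains it. Kuwahara and Lemm \cite[Question 1$'$]{KL} asked whether the exponent can be lowered for time-independent Hamiltonians. They lowered it for translation-invariant systems with a repulsion $n_x^k$ of high degree ($k\ge6$ if $d=2,3$), and left open the Bose-Hubbard model itself, $k=2$.

In this paper we answer that question for the Bose-Hubbard model in all dimensions $d\ge2$. We replace the empty annulus of \cite{FLS} by a shell of bounded density and obtain the cone $R\sim t^{3/2}\log t$. Neither the state nor the hopping has to be translation invariant.

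The exponent arises as follows. Within time $t$, about $t^d$ particles can reach a given site. However, hopping between sites with very different occupations is far from resonance, and we show that only about $t$ particles can gather there. Moreover, at occupation $L$ the speed of a signal is at most of order $\sqrt L$.

\subsection{Model and main result}

Let $\Lambda\subset\R^d$ be a finite set whose points have mutual distances at least $1$. On the bosonic Fock space over $\Lambda$ we consider
\begin{equation}\label{H}
H\equiv H_\Lambda:=-\sum_{x,y\in\Lambda}J_{xy}b_x^*b_y+\frac g2\sum_{x\in\Lambda}n_x(n_x-1)-\mu\sum_{x\in\Lambda}n_x .
\end{equation}
Here $n_x=b_x^*b_x$, the matrix $J$ is Hermitian, $g\in\R\setminus\{0\}$ and $\mu\in\R$. We fix $\kappa_0>0$ with
\[
\max_x\sum_y|J_{xy}|\le\kappa_0,
\]
and we say that $J$ has \emph{range $\ell$} if $J_{xy}=0$ for $|x-y|>\ell$. No constant below depends on $\Lambda$ or $\mu$.

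We write $N_Y:=\sum_{x\in Y}n_x$ and $N:=N_\Lambda$. The operator $H$ is a direct sum of Hermitian matrices on the eigenspaces of $N$, and hence is self-adjoint. A bounded operator is \emph{localized} in $X$ if it acts only on the tensor factors of Fock space labelled by $X$. We set
\[
A_t:=e^{itH}Ae^{-itH},\qquad \tau:=\max(1,|t|).
\]
For non-empty $X\subset\Lambda$ and $R>0$, let $d_X(x):=\dist(x,X)$ and
\[
X_R:=\{x\in\Lambda\,|\,d_X(x)<R\},\qquad N_{X,R}:=\sum_{x\in\Lambda}e^{-d_X(x)/R}n_x .
\]
For $R\ge1$, both $|X_R|$ and $\sum_xe^{-d_X(x)/R}$ are at most $C_d|X|R^d$.

\begin{theorem}[Lieb-Robinson bound]\label{thm:main}
Suppose that $J$ has range $\ell$, and let $a,K>0$. There are $C,c>0$, depending only on $d,g,\kappa_0,\ell,a,K$, with the following property. Let $R\ge1$, and let $A,B$ be bounded operators commuting with $N$ and localized in $X$ and in $Y\subset\Lambda\setminus X_R$, respectively. Let $\varphi\in\cD(N^{1/2})$ be a unit vector with
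\begin{equation}\label{density}
\lan\varphi,e^{a\sqrt{n_x}}\varphi\ran\le K\qquad\text{for all }x\in X_R\setminus X .
\end{equation}
Then, for all $t\in\R$,
\begin{equation}\label{LRB}
\big\|[A_t,B]\varphi\big\|\le\varepsilon(R,t)\,\|A\|\|B\|\,\big\lan\varphi,(1+N_{X,R}+N_Y)\varphi\big\ran^{1/2},
\end{equation}
where
\begin{equation}\label{eps}
\varepsilon(R,t):=C|X|^2\tau^{3d+3}\exp\big(-cR/\tau^{3/2}\big).
\end{equation}
\end{theorem}

If $\lan\varphi,n_x\varphi\ran$ is bounded uniformly in $x$, the expectation in \eqref{LRB} is at most $C(|X|R^d+|Y|)$. For local observables the commutator is then small, uniformly in the volume, once $R\ge C\tau^{3/2}\log(1+\tau)$. The proof is given in Section \ref{sec:LRB}.

\subsection{Discussion and related work}

Behind Theorem \ref{thm:main} is an approximation of $A_t$ by the operator
\[
[A_t]_R:=e^{itH_{X_R}}Ae^{-itH_{X_R}},
\]
which is localized in $X_R$.

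\begin{theorem}[Local approximation]\label{thm:approx}
In the setting of Theorem \ref{thm:main},
\begin{equation}\label{approx}
\big\|(A_t-[A_t]_R)\varphi\big\|\le\varepsilon(R,t)\,\|A\|\,\big\lan\varphi,(1+N_{X,R})\varphi\big\ran^{1/2}.
\end{equation}
\end{theorem}

Let $B$ be any bounded operator localized outside $X_R$. Applying \eqref{approx} to $A$ and $A^*$ shows that $|\lan\varphi,[A_t,B]\varphi\ran|$, the quantity estimated in \cite{FLS}, is at most $2\|B\|$ times the right side of \eqref{approx}.

We now describe earlier results. Linear or almost linear cones are known for particles spreading into the vacuum \cite{SHOE}, for perturbations of stationary states of low density \cite{KS}, for the state $e^{-\mu N}$ \cite{YL}, and in one dimension \cite{YL,KVS}. The theorem of \cite{FLS} was extended in \cite{SZ,LRSZ} and made uniform in the particle number in \cite{LRZ}, always with a particle-free region.

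For general states of bounded density, the cone $t^d$ of \cite{KVS} was recently rederived by Elgart and Lemm \cite{EL}; see also the review \cite{LeRu}. Rubiliani, Shang and Kuwahara \cite{RSK} obtained polynomial cones for long-range systems, with exponents at least $d+2$. The results of \cite{KVS,EL,RSK} cover time-dependent Hamiltonians with general density interactions, for which the exponent $d$ cannot be improved. Our proof uses the specific form of \eqref{H}.

\begin{remark}
\begin{enumerate}[label=(\roman*),leftmargin=*]
\item An empty shell satisfies \eqref{density} with $K=1$. In that special case the linear cone of \cite{FLS} is narrower than ours, as are the known cones for $d=1$. Theorem \ref{thm:main} improves the known cone for occupied shells in every dimension $d\ge2$.
\item We do not claim that the exponent $3/2$ is optimal. Whether the cone is linear for Mott states in $d\ge2$ (see \cite[Question 1]{KL}) is not decided here.
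\end{enumerate}
\end{remark}

\subsection{Generalizations}

Both theorems follow from an estimate which holds for all states. We set
\[
n_x^{[M]}:=n_x\one(n_x\ge M),\qquad
\tn A:=\max\big(\|A\|,\|(N_X+1)^{1/2}A(N_X+1)^{-1/2}\|\big).
\]
If $A$ is localized in $X$ and commutes with $N$, then $\tn A=\|A\|$.

\begin{theorem}[General states and observables]\label{thm:general}
Suppose that $J$ has range $\ell$. There are $C_*\ge1$ and $C,c_*>0$, depending only on $d,g,\kappa_0,\ell$, with the following property. Let $q\ge1$, $R\ge C_*q\tau^{3/2}$, $M:=\lfloor c_*R^2/\tau^2\rfloor$ and
\begin{equation}\label{cN}
\cN:=e^{-q}\big(|X|R^d+N_{X,R}\big)+e^{q}\sum_{x\in X_R\setminus X}n_x^{[M]} .
\end{equation}
Then, for all bounded $A$ localized in $X$ and all $\psi\in\cD(N^{1/2})$,
\begin{align}
\big\|(A_t-[A_t]_R)\psi\big\|&\le C|X|R^{d+2}\,\tn A\,\|\cN^{1/2}\psi\|,\label{gen1}\\
\big|\lan\psi,(A_t-[A_t]_R)\psi\ran\big|&\le C|X|R^{d+2}\,\|A\|\,\|\cN^{1/2}\psi\|\,\|\psi\|.\label{gen2}
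\end{align}
\end{theorem}

\begin{remark}
\begin{enumerate}[label=(\roman*),leftmargin=*]
\item The square of \eqref{gen1} can be averaged over the eigenvectors of a density matrix $\rho$. Since $\|O\rho\|_1\le(\operatorname{Tr}\rho\,O^*O)^{1/2}$, this gives the corresponding bound in the trace norm used in \cite{KVS}.
\item A finite moment suffices for the same cone. Suppose that $\|\psi\|=1$ and $\lan\psi,n_x^s\psi\ran\le K$ for all $x$, where $s>9d+13$. Take $q=\frac{s-1}3\log R$, and use $\lan\psi,n_x^{[M]}\psi\ran\le KM^{1-s}$ and $M\ge cR^{2/3}$. For $R\ge3$ with $R\ge C\tau^{3/2}\log R$, the right side of \eqref{gen1} is then at most $C|X|^{3/2}\tn A\,R^{-(s-9d-13)/6}$.
\end{enumerate}
\end{remark}

Next we consider long-range hopping, under the moment condition used in \cite{FLS}:
\begin{equation}\label{moment}
\max_x\sum_y|J_{xy}||x-y|^p\le\kappa_p .
\end{equation}

\begin{theorem}[Long-range hopping]\label{thm:long}
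Assume \eqref{moment} for some $p>d$. Let $\varphi$ be a unit vector satisfying the bound in \eqref{density} at every $x\in\Lambda$. Let $A$ be bounded, localized in $X$ and commuting with $N$. Then, for $R\ge3$ and $t\in\R$,
\[
\big\|(A_t-[A_t]_R)\varphi\big\|\le C\|A\|\,\tau^{2+3p/2}R^{d-p}(\log R)^{p+2},
\]
where $C$ depends only on $d,g,\kappa_0,p,\kappa_p,a,K$ and $|X|$.
\end{theorem}

The exponent of this cone is $\frac{3p+4}{2(p-d)}$, which tends to $3/2$ as $p\to\infty$. For finite range, stronger interactions give cones which approach a linear one.

\begin{theorem}[Interactions of higher degree]\label{thm:degree}
Replace the last two terms of \eqref{H} by $\sum_xU(n_x)$, where $U$ is a real polynomial of degree $k\ge3$. Then Theorems \ref{thm:main} and \ref{thm:approx} hold, with constants depending on $U$ in place of $g$, and with
\[
\varepsilon(R,t)=C|X|^2\tau^{3d+3}\exp\Big(-c\big(R/\tau^{k/(k-1)}\big)^{1/2}\Big).
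\]
\end{theorem}

The velocity here is $t^{1/(k-1)}$, up to logarithms. In \cite{KL} it is $t^{d/(k-d-1)}$, for $k>d+1$ and translation-invariant systems, with bounded energy density in place of \eqref{density}. Theorems \ref{thm:long} and \ref{thm:degree} are proven in Appendices \ref{app:long} and \ref{app:degree}.

\subsection{Application: The time needed for state transfer}

As in \cite{BHV,EW,FLS}, suppose that a sender encodes a message by applying a unitary $A$ in $X$, and that a receiver measures in $Y$ at time $t$. Write $\rho_Y(\psi)$ for the reduced density matrix of $\psi$ in $Y$.

\begin{corollary}\label{cor:transfer}
In the setting of Theorem \ref{thm:main}, let $A$ be unitary. Then
\[
\big\|\rho_Y(e^{-itH}A\varphi)-\rho_Y(e^{-itH}\varphi)\big\|_1\le\varepsilon(R,t)\big\lan\varphi,(1+N_{X,R})\varphi\big\ran^{1/2}.
\]
\end{corollary}

Thus sending a bit in this way over a large distance $R$ through a Mott state takes a time at least of order $(R/\log R)^{2/3}$, in any dimension. The proof is in Appendix \ref{app:transfer}.

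\subsection{Dynamical bounds on occupation numbers}

All these results rest on the next theorem, which requires no decay of the hopping beyond the bound $\kappa_0$. We write $\lan O\ran_t:=\lan\psi_t,O\psi_t\ran$, where $\psi_t:=e^{-itH}\psi_0$.

\begin{theorem}[Particle accumulation bound]\label{thm:acc}
There is $C_0\ge1$, depending only on $g$ and $\kappa_0$, with the following property. Let $w:\Lambda\to(0,\infty)$ and $\theta\ge0$ satisfy
\begin{equation}\label{weight}
\sum_y|J_{xy}||w_x-w_y|\le\theta w_x\qquad\text{for all }x\in\Lambda.
\end{equation}
Set $G_M:=\sum_xw_xn_x^{[M]}$ and $\|w\|_1:=\sum_xw_x$. Then, for $q\ge1$, $M\ge C_0q^2$, $t\in\R$ and $\psi_0\in\cD(N^{1/2})$,
\begin{equation}\label{acc}
\lan G_{2M}\ran_t\le6\,e^{C_0q(\theta+q^2/M)|t|}\Big(\lan G_M\ran_0+Me^{-q}\|w\|_1\|\psi_0\|^2\Big).
\end{equation}
\end{theorem}

\begin{corollary}\label{cor:tail}
Assume \eqref{moment} for some $p>d$, and let $\psi_0$ be a unit vector satisfying the bound in \eqref{density} at every site. There are $C,c>0$, depending only on $d,g,\kappa_0,p,\kappa_p,a,K$, such that for all $x\in\Lambda$, $M>0$ and $t\in\R$,
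\[
\big\lan\one(n_x\ge M)\big\ran_t\le C\tau^de^{-c\sqrt{M/\tau}} .
\]
\end{corollary}

The tail bounds of \cite{KVS,LRZ,EL} become effective only at $M\sim t^d$. That scale is correct for $g=0$. Indeed, for nearest-neighbor hopping on $\mathbb Z^d$, a coherent state of unit density with suitable phases has $\lan n_0\ran_t=(\sum_y|(e^{itJ})_{0y}|)^2$, which is of order $t^d$ (cf.\ \cite{DSS}). So Corollary \ref{cor:tail} is an effect of the interaction.

Theorem \ref{thm:acc} is proven in Section \ref{sec:acc}. As in \cite{FLS}, we look for a positive observable whose Heisenberg derivative is small. We start from $F=\sum_xw_xf(n_x)$, where $f$ increases by a large factor between $M$ and $2M$. Slowly varying weights $w_x$ are also used in \cite{EL}. The direct estimate of $[H,F]$ gains nothing from $M$ being large. We therefore add a small correction $S$, whose commutator with the interaction cancels the main part of $[H,F]$. This requires dividing by the energy difference $g(n_x-n_y)$. The numerator vanishes at $n_x=n_y$ as well, so the quotient is a smooth divided difference. What remains is smaller by a factor of order $1/M$, apart from terms containing the gradient of $w$.

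Such a correction is a first-order normal form. The same device produces the modified energies of dispersive equations, see \cite{PTV}, and \cite{Ber} for a lattice version. The non-resonance of the Bose-Hubbard model at high density was used by Bols and De Roeck \cite{BDR} to prove asymptotic localization.

\section{Proof of Theorem \ref{thm:acc}}\label{sec:acc}

\subsection{Differential inequalities}

In this subsection, constants depend only on $g$ and $\kappa_0$. Write $H=T+V$ with $T:=-\sum_{x,y}J_{xy}b_x^*b_y$. Fix a smooth non-decreasing function $\phi$ with $\phi=0$ on $(-\infty,1]$ and $\phi=1$ on $[2,\infty)$. For $q\ge1$, $M\ge q^2$ and $u,v\ge0$, define
\[
E(u):=e^{q\phi(u/M)},\qquad f(u):=(M+u)E(u),\qquad\nabla f(u):=f(u+1)-f(u),
\]
and
\begin{equation}\label{D}
D(u,v):=\int_0^1\!\!\int_0^1f''\big(r+\sigma u+(1-\sigma)v\big)\,dr\,d\sigma .
\end{equation}
The functions $E$ and $f$ are non-decreasing, $D$ is real and symmetric, and
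\begin{equation}\label{divided}
(u-v)D(u,v)=\nabla f(u)-\nabla f(v).
\end{equation}
With $w_{xy}:=\min(w_x,w_y)$, we set
\[
F:=\sum_xw_xf(n_x),\qquad S:=-\frac1g\sum_{x\ne y}J_{xy}w_{xy}Q_{xy},\qquad Q_{xy}:=b_x^*D(n_x,n_y)b_y .
\]
Since $Q_{xy}^*=Q_{yx}$, the operator $S$ is symmetric. Both $F$ and $S$ commute with $N$.

\begin{proposition}\label{prop:diff}
Assume \eqref{weight}. On every eigenspace of $N$,
\begin{equation}\label{diff}
\pm S\le\frac{Cq^2}MF,\qquad\pm i[H,F+S]\le Cq\Big(\theta+\frac{q^2}M\Big)F .
\end{equation}
\end{proposition}

We need the following calculus estimates, which are proven in Appendix \ref{app:calc}.

\begin{lemma}\label{lem:calc}
For $u,v\ge0$ and $m:=\max(u,v)$,
\begin{gather}
E(u+1)\le CE(u),\qquad|\nabla f(u)|\le CqE(u),\label{calc1}\\
|D(u,v)|\le Cq^2M^{-1}E(m),\label{calc2}\\
(u+2)\,|D(u+1,v)-D(u,v)|\le Cq^3M^{-1}E(m).\label{calc3}
\end{gather}
\end{lemma}

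\begin{proof}[Proof of Proposition \ref{prop:diff}]
Let $|\bn\ran$, $\bn=(n_x)_{x\in\Lambda}$, be the occupation number basis. For an operator $O$ and a function $G$ of the occupation numbers, write $O\prec G$ if
\[
\sum_{\bn'}|\lan\bn'|O|\bn\ran|\le G(\bn)\qquad\text{for all }\bn.
\]
Such bounds can be added. If $O$ is symmetric, then $O\prec G$ implies $\pm O\le G$, because $2|\psi(\bn)\psi(\bn')|\le|\psi(\bn)|^2+|\psi(\bn')|^2$.

\smallskip\noindent\textbf{Step 1: The size of $S$.}
Let $x\ne y$ and $m:=\max(n_x,n_y)$. Acting on $|\bn\ran$, the operators $b_x^*$ and $b_y$ together produce a factor at most $m+1$, and
\begin{equation}\label{mE}
(m+1)E(m)\le f(m)\le f(n_x)+f(n_y).
\end{equation}
Thus \eqref{calc2} gives $Q_{xy}\prec Cq^2M^{-1}(f(n_x)+f(n_y))$. Since $w_{xy}\le w_x$ and $w_{xy}\le w_y$, summation yields $S\prec Cq^2M^{-1}F$.

\smallskip\noindent\textbf{Step 2: The cancellation.}
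As $[V,F]=0$, we have $[H,F+S]=[T,F]+[V,S]+[T,S]$. Any function $h$ satisfies $[h(n_x),b_x^*]=b_x^*\nabla h(n_x)$ and $[h(n_y),b_y]=-\nabla h(n_y)b_y$. Together with \eqref{divided}, this gives, for $x\ne y$,
\begin{align*}
[F,b_x^*b_y]&=b_x^*\big(w_x\nabla f(n_x)-w_y\nabla f(n_y)\big)b_y,\\
[V,Q_{xy}]&=g\,b_x^*(n_x-n_y)D(n_x,n_y)b_y=g\,b_x^*\big(\nabla f(n_x)-\nabla f(n_y)\big)b_y .
\end{align*}
Hence
\[
[T,F]+[V,S]=\sum_{x\ne y}J_{xy}\,b_x^*\big((w_x-w_{xy})\nabla f(n_x)-(w_y-w_{xy})\nabla f(n_y)\big)b_y .
\]
By \eqref{calc1}, \eqref{mE} and \eqref{weight},
\begin{equation}\label{first}
[T,F]+[V,S]\prec Cq\sum_{x,y}|J_{xy}||w_x-w_y|\big(f(n_x)+f(n_y)\big)\le Cq\theta F .
\end{equation}

\smallskip\noindent\textbf{Step 3: The remainder $[T,S]$.}
Fix $x\ne y$ and abbreviate
\[
D:=D(n_x,n_y),\qquad D_1:=D(n_x+1,n_y)-D,\qquad D_2:=D(n_x,n_y+1)-D.
\]
Let $b_z^\sharp$ stand for $b_z$ or $b_z^*$. The only non-zero commutators $[b_z^\sharp,Q_{xy}]$ are
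\begin{align*}
[b_x,Q_{xy}]&=Db_y+b_x^*D_1b_xb_y, & [b_x^*,Q_{xy}]&=-b_x^*b_x^*D_1b_y,\\
[b_y,Q_{xy}]&=b_x^*D_2b_yb_y, & [b_y^*,Q_{xy}]&=-b_x^*D-b_x^*b_y^*D_2b_y .
\end{align*}
Each term maps $|\bn\ran$ to a multiple of one basis vector and changes each occupation number by at most $2$. If $D_1$ is thereby evaluated at $(u,v)$, the two accompanying operators at the site $x$ produce a factor at most $u+2$, so \eqref{calc3} applies. By the symmetry of $D$, the same holds for $D_2$ and the site $y$. The one remaining operator produces a factor at most $(m+1)^{1/2}$. Using \eqref{calc2} for the two terms containing $D$, we get
\[
[b_z^\sharp,Q_{xy}]\prec Cq^3M^{-1}(m+1)^{1/2}E(m).
\]
Now $[b_z^*b_{z'},Q_{xy}]=b_z^*[b_{z'},Q_{xy}]+[b_z^*,Q_{xy}]b_{z'}$. By the first bound in \eqref{calc1} and by \eqref{mE},
\[
[b_z^*b_{z'},Q_{xy}]\prec Cq^3M^{-1}f\big(\max(n_x,n_y,n_z,n_{z'})\big).
\]
This commutator vanishes unless one of $z,z'$ equals one of $x,y$. Since $|J_{xy}|$ and $w_{xy}$ are symmetric, the four cases lead to the same sum, and
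\[
[T,S]\prec\frac{Cq^3}M\sum_{x,y,z}|J_{xy}||J_{xz}|\,w_{xy}\big(f(n_x)+f(n_y)+f(n_z)\big).
\]
The terms with $f(n_x)$ and with $f(n_y)$ each sum to at most $\kappa_0^2F$. For those with $f(n_z)$ we use $w_{xy}\le w_x$ and $\sum_x|J_{xz}|w_x\le(\kappa_0+\theta)w_z$, which follows from \eqref{weight}. Therefore
\[
[T,S]\prec Cq^3M^{-1}(1+\theta)F.
\]
We add \eqref{first} and use $q^2\le M$. Since $i[H,F+S]$ is symmetric, \eqref{diff} follows.
\end{proof}

\subsection{End of the proof}

\begin{proof}[Proof of Theorem \ref{thm:acc}]
Both sides of \eqref{acc} are additive over the eigenspaces of $N$, so we may assume that $\psi_0$ lies in one of them. Let $\Phi:=F+S$. If $C_0$ is large and $M\ge C_0q^2$, Proposition \ref{prop:diff} gives
\[
\tfrac12F\le\Phi\le\tfrac32F,\qquad\Big|\frac d{dt}\lan\Phi\ran_t\Big|\le C_0q\Big(\theta+\frac{q^2}M\Big)\lan\Phi\ran_t .
\]
By Gronwall's lemma, $\lan F\ran_t\le3e^{C_0q(\theta+q^2/M)|t|}\lan F\ran_0$. Finally,
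\[
e^qu\,\one(u\ge2M)\le f(u)\le2M+2e^qu\,\one(u\ge M),
\]
so $e^qG_{2M}\le F\le2M\|w\|_1+2e^qG_M$. This proves \eqref{acc}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:tail}]
Fix $x$ and take $w_y:=(1+\eta|y-x|)^{-p}$ with $0<\eta\le1$. For $r:=|y-z|\ge1$,
\[
|w_y-w_z|\le\big((1+\eta r)^p-1\big)w_y\le p2^p\eta\,r^pw_y .
\]
Thus \eqref{weight} holds with $\theta=p2^p\kappa_p\eta$. Choose $\eta=c/\tau$ so that $C_0\theta\tau\le1/8$. Since $p>d$, we have $\|w\|_1\le C\tau^d$. Theorem \ref{thm:acc} now gives, for every $\psi_0\in\cD(N^{1/2})$, $q\ge1$, $M\ge8C_0q^2\tau$ and $|s|\le\tau$,
\begin{equation}\label{uniform}
\max_x\lan n_x^{[2M]}\ran_s\le C\tau^de^{q/4}\Big(\max_x\lan n_x^{[M]}\ran_0+Me^{-q}\|\psi_0\|^2\Big).
\end{equation}
At a site where the bound in \eqref{density} holds,
\begin{equation}\label{initial}
\lan n_x^{[M]}\ran_0\le C_aKe^{-a\sqrt M/2}.
\end{equation}
Take $q=c\sqrt{M/\tau}$ with $c$ small. If $q\ge1$, then \eqref{uniform}, \eqref{initial} and Markov's inequality give $\lan\one(n_x\ge2M)\ran_t\le C\tau^de^{-3q/4}$. If $q<1$, this bound is trivial. Replacing $M$ by $M/2$ completes the proof.
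\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:LRB}

We truncate the hopping in the middle of the shell $X_R\setminus X$ at an occupation $L$ of order $(R/\tau)^2$. The truncated layer cannot be crossed in time $t$, even in the sense of operator norms. Theorem \ref{thm:acc} then shows that the truncation has little effect on the state when $L\gg\tau$, that is, when $R\gg\tau^{3/2}$.

The scheme of truncating and comparing comes from \cite{KS,KVS}; see also \cite{LeRu}. A velocity proportional to the square root of the particle number was found for a truncated Bose-Hubbard model by Wang and Hazzard \cite{WH}. Lemma \ref{lem:barrier} is a version of their observation adapted to a layer, and we prove it directly.

\subsection{Truncation in a layer}

We allow slightly more generality than is needed here, for use in Appendix \ref{app:long}. Let $L\ge2$ be an integer, let $0<\ell\le R/6$, and let $Z\subset\Lambda$ contain $\{R/3\le d_X\le2R/3\}$. Define
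\[
\tilde J_{xy}:=\begin{cases}0&\text{if }|x-y|>\ell\text{ and }\{x,y\}\cap X_R\ne\emptyset,\\ J_{xy}&\text{otherwise.}\end{cases}
\]
If $J$ has range $\ell$, then $\tilde J=J$. For $x\notin Z$ let $\tilde b_x:=b_x$. For $x\in Z$ define, on the tensor factor at $x$,
\[
\tilde b_x|n\ran:=\sqrt{\beta(n)}\,|n-1\ran,\qquad\beta(n):=\max\big(0,\min(n,2L-n)\big),
\]
and $\tilde n_x:=\min(n_x,2L)$. For $x\in Z$ we then have
\begin{equation}\label{algebra}
\|\tilde b_x\|=\sqrt L,\qquad n_x\tilde b_x=\tilde n_x\tilde b_x,\qquad[\tilde n_x,\tilde b_x]=-\tilde b_x,
\end{equation}
and
\begin{equation}\label{h}
h_x:=[\tilde b_x,\tilde b_x^*]=\nabla\beta(n_x)=1-2\cdot\one(\tilde n_x\ge L)+\one(\tilde n_x\ge2L).
\end{equation}
In particular $\|h_x\|=1$, whereas a sharp cutoff would give a commutator of size $L$. The truncated Hamiltonian is
\[
\tilde H:=V-\sum_xJ_{xx}n_x-\sum_{x\ne y}\tilde J_{xy}\tilde b_x^*\tilde b_y .
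\]
It commutes with $N$. Let $\tilde H_<$ be the sum of those of its terms which involve only sites of $X_{R/2}$. For $A$ localized in $X$, set
\[
\tilde A_t:=e^{it\tilde H}Ae^{-it\tilde H},\qquad A^<_t:=e^{it\tilde H_<}Ae^{-it\tilde H_<}.
\]

\subsection{The truncated dynamics has velocity of order $\sqrt L$}

\begin{lemma}\label{lem:barrier}
Let $\gamma:=e(|g|+8\kappa_0)$. For all bounded $A$ localized in $X$,
\[
\|\tilde A_t-A^<_t\|\le12e^2\kappa_0\,|t|\,|Z|L^{3/2}\|A\|\exp\Big(\gamma\sqrt L\,|t|-\frac R{6\ell}\Big).
\]
\end{lemma}

\begin{proof}
We treat $t\ge0$; the other sign is identical. We first show that, for $x\in Z$ and bounded $O$,
\begin{equation}\label{hcomm}
\|[h_x,O]\|\le3\|[\tilde n_x,O]\| .
\end{equation}
Let $P:=\one(\tilde n_x\ge j)$ with $j$ an integer. Then
\[
POP^\perp=\int_0^\infty e^{-r\tilde n_x}P[\tilde n_x,O]P^\perp e^{r\tilde n_x}\,dr,
\]
and the integrand has norm at most $e^{-r}\|[\tilde n_x,O]\|$. Taking adjoints gives the same bound for $P^\perp OP$. The norm of $[P,O]$ is the larger of the norms of these two blocks, so \eqref{h} implies \eqref{hcomm}.

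Let $j_0:=\lfloor R/(6\ell)\rfloor$ and, for $1\le j\le j_0$,
\[
Z_j:=\{x\in\Lambda\,|\,|d_X(x)-R/2|\le j\ell\}\subset Z\setminus X .
\]
Let $W$ be the sum of the hopping terms of $\tilde H$ which join $X_{R/2}$ to its complement. These terms involve only sites of $Z_1$, so $W$ is bounded. The operator $H_0:=\tilde H-W$ does not couple $X_{R/2}$ to its complement. Hence $A^<_s=e^{isH_0}Ae^{-isH_0}$, and Duhamel's formula gives
\begin{equation}\label{duhamel}
\|\tilde A_t-A^<_t\|\le\int_0^t\|[W,A^<_s]\|\,ds .
\end{equation}
Define
\[
\zeta_j(s):=\max_{x\in Z_j}\Big(\max\big(\|[\tilde b_x,A^<_s]\|,\|[\tilde b_x^*,A^<_s]\|\big)+\|[\tilde n_x,A^<_s]\|\Big),
\]
with $\zeta_j:=0$ if $Z_j$ is empty. Then $\zeta_j(0)=0$ and $\zeta_j\le6L\|A\|$.

Let $j<j_0$ and $x\in Z_j$. Denote by $J^0$ the off-diagonal hopping matrix of $H_0$, and put $\mu_x:=\mu+J_{xx}$. By \eqref{algebra} and \eqref{h},
\begin{align}
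[\tilde b_x,H_0]&=(g\tilde n_x-\mu_x)\tilde b_x-h_x\sum_yJ^0_{xy}\tilde b_y,\label{eqb}\\
[\tilde n_x,H_0]&=-\sum_y\big(J^0_{xy}\tilde b_x^*\tilde b_y-J^0_{yx}\tilde b_y^*\tilde b_x\big),\label{eqn}
\end{align}
and only sites $y\in Z_{j+1}$ contribute. For $O=\tilde b_x$ or $O=\tilde n_x$, the Jacobi identity gives
\begin{equation}\label{jacobi}
\frac d{ds}[O,A^<_s]=i\big[H_0,[O,A^<_s]\big]+i\big[[O,H_0],A^<_s\big].
\end{equation}
This identity is understood between vectors with finitely many particles, a space which $O$, $O^*$, $H_0$ and $e^{isH_0}$ preserve. The first term on the right generates a unitary conjugation. So \eqref{eqn} yields
\begin{equation}\label{estn}
\|[\tilde n_x,A^<_s]\|\le4\kappa_0\sqrt L\int_0^s\zeta_{j+1}(r)\,dr .
\end{equation}
For $\Gamma(s):=[\tilde b_x,A^<_s]$, equations \eqref{eqb} and \eqref{jacobi} give
\[
\Gamma'=iH_1\Gamma-i\Gamma H_0+i\,\mathrm{Rem},\qquad H_1:=H_0+g\tilde n_x-\mu_x,
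\]
where
\[
\mathrm{Rem}(s):=g[\tilde n_x,A^<_s]\tilde b_x-\sum_yJ^0_{xy}\big(h_x[\tilde b_y,A^<_s]+[h_x,A^<_s]\tilde b_y\big).
\]
The only coefficient of size $L$, namely $g\tilde n_x$, is now part of the self-adjoint operator $H_1$, which commutes with $N$. Therefore
\[
\Gamma(s)=i\int_0^se^{i(s-r)H_1}\,\mathrm{Rem}(r)\,e^{-i(s-r)H_0}\,dr,
\]
and \eqref{algebra} and \eqref{hcomm} give
\begin{equation}\label{estb}
\|[\tilde b_x,A^<_s]\|\le(|g|+4\kappa_0)\sqrt L\int_0^s\zeta_{j+1}(r)\,dr .
\end{equation}
The same bound holds for $\tilde b_x^*$, because replacing $A$ by $A^*$ does not change $\zeta_{j+1}$.

Adding \eqref{estn} and \eqref{estb}, we obtain $\zeta_j(s)\le e^{-1}\gamma\sqrt L\int_0^s\zeta_{j+1}(r)\,dr$. By iteration,
\[
\zeta_1(s)\le6L\|A\|\,e^{-(j_0-1)}\frac{(\gamma\sqrt Ls)^{j_0-1}}{(j_0-1)!}\le6e^2L\|A\|\,e^{\gamma\sqrt Ls-R/(6\ell)} .
\]
Since $\|[W,A^<_s]\|\le2\kappa_0|Z|\sqrt L\,\zeta_1(s)$, the lemma follows from \eqref{duhamel}.
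\end{proof}

\subsection{Comparing the full and the truncated dynamics}

Let $\Pi:=\prod_{x\in Z}\one(n_x\le L-1)$. Let $Z^+$ consist of $Z$ and all sites $y$ with $J_{xy}\ne0$ for some $x\in Z$. For $x\ne y$ we have $\tilde b_x^*\tilde b_y\Pi=b_x^*b_y\Pi$. Hence
\begin{equation}\label{HPi}
(\tilde H-H)\Pi=\sum_{x\ne y}(J_{xy}-\tilde J_{xy})b_x^*b_y\Pi,
\end{equation}
which vanishes if $J$ has range $\ell$.

\begin{lemma}\label{lem:compare}
Let $\chi\in\cD(N^{1/2})$, $\chi_r:=e^{-irH}\chi$ and
\[
\delta:=\sup_{|r|\le\tau}\max_{x\in Z^+}\lan\chi_r,n_x^{[L-1]}\chi_r\ran^{1/2}.
\]
Then, for $|s|\le\tau$,
\[
\big\|(e^{-isH}-e^{-is\tilde H})\chi\big\|\le(2+4\kappa_0)\tau|Z|\sqrt L\,\delta+\tau\sup_{|r|\le\tau}\|(\tilde H-H)\Pi\chi_r\| .
\]
\end{lemma}

\begin{proof}
Replacing $\chi$ by $\one(N\le n)\chi$ does not increase the right side, so we may assume that $\chi$ has finitely many particles. Then
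\[
e^{is\tilde H}\Pi\chi_s-\Pi\chi=i\int_0^se^{ir\tilde H}\big((\tilde H-H)\Pi+[H,\Pi]\big)\chi_r\,dr .
\]
Removing the two projections on the left costs at most $2|Z|^{1/2}\delta$, because $1-\Pi\le\sum_{x\in Z}n_x^{[L-1]}$.

For $x\ne y$, the vector $[b_x^*b_y,\Pi]|\bn\ran$ vanishes unless $x\in Z$ and $n_x=L-1$, or $y\in Z$ and $n_y=L$. In both cases $m:=\max(n_x,n_y)\ge L-1$, and the squared norm of this vector is at most $(n_x+1)n_y\le2Lm$. Distinct basis vectors have orthogonal images, so
\[
\|[b_x^*b_y,\Pi]\chi_r\|^2\le2L\big\lan\chi_r,\big(n_x^{[L-1]}+n_y^{[L-1]}\big)\chi_r\big\ran .
\]
The sum of $|J_{xy}|$ over the pairs $(x,y)$ which meet $Z$ is at most $2\kappa_0|Z|$. Hence $\|[H,\Pi]\chi_r\|\le4\kappa_0|Z|\sqrt L\,\delta$, and the lemma follows.
\end{proof}

\subsection{Conclusion of the proof}

\begin{proof}[Proof of Theorem \ref{thm:general}]
We take
\[
Z:=\{R/3\le d_X\le2R/3\},\qquad c_*:=\tfrac15(12\ell\gamma)^{-2},\qquad L:=4M+1.
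\]
For large $C_*$, the assumption $R\ge C_*q\tau^{3/2}$ implies
\begin{equation}\label{params}
R\ge24\ell q,\qquad M\ge\tfrac12c_*C_*^2q^2\tau\ge1,\qquad\gamma\sqrt L\,\tau\le R/(12\ell).
\end{equation}
Lemma \ref{lem:barrier} then gives, for $|s|\le\tau$,
\begin{equation}\label{step0}
\|\tilde A_s-A^<_s\|\le C|X|R^{d+3}e^{-R/(12\ell)}\|A\|\le C|X|R^{d+2}e^{-q}\|A\| .
\end{equation}

\smallskip\noindent\textbf{Step 1: Choice of the weight.}
Let
\[
w_x:=\exp\Big(-\frac{16q}R\dist\big(d_X(x),[R/4,3R/4]\big)\Big).
\]
Then $w\le1$ everywhere, $w=1$ on $Z^+$, and $w=e^{-4q}$ on $X$. Outside $X_R$ we have $w_x\le e^{-4qd_X(x)/R}\le e^{-2q}e^{-d_X(x)/R}$. Consequently $\|w\|_1\le C|X|R^d$. With $\lambda:=Me^{-2q}|X|R^d$, the definition \eqref{cN} gives
\begin{equation}\label{GM}
G_M+\lambda\le Me^{-q}\cN .
\end{equation}
Condition \eqref{weight} holds with $\theta=32\kappa_0\ell q/R$, and so $\theta\tau\le32\kappa_0\ell/C_*$. By \eqref{params}, we can fix $C_*$ so large that
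\begin{equation}\label{rate}
M\ge4C_0q^2,\qquad2C_0\big(\theta+4q^2/M\big)\tau\le\tfrac12 .
\end{equation}
We apply Theorem \ref{thm:acc} with $2q$ in place of $q$. For $M'\in\{M,2M\}$ and $|s|\le\tau$, it gives the form inequality
\begin{equation}\label{flow}
e^{isH}(G_{2M'}+\lambda)e^{-isH}\le Ce^{q/2}(G_{M'}+\lambda)\qquad\text{on }\cD(N^{1/2}).
\end{equation}

\smallskip\noindent\textbf{Step 2: The effect of $A$.}
Suppose that $\tn A<\infty$, so that $A$ preserves $\cD(N^{1/2})$. The terms of $G_{2M}$ with $x\notin X$ commute with $A$. The others sum to at most $e^{-4q}N_X$, and
\[
A^*N_XA\le\tn A^2(N_X+1)\le\tn A^2\Big(\sum_{x\in X}n_x^{[2M]}+2M|X|+1\Big).
\]
Hence
\begin{equation}\label{AGA}
A^*(G_{2M}+\lambda)A\le4\tn A^2(G_{2M}+\lambda).
\end{equation}

\smallskip\noindent\textbf{Step 3: Removing the truncation.}
Let $|r|,|s|\le\tau$. From $G_{4M}\le G_{2M}$, \eqref{flow} and \eqref{GM} we get
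\[
\|G_{4M}^{1/2}e^{-isH}\psi\|^2\le CM\|\cN^{1/2}\psi\|^2.
\]
Using in turn \eqref{flow} with $M'=2M$, \eqref{AGA}, \eqref{flow} with $M'=M$, and \eqref{GM}, we also get
\[
\|G_{4M}^{1/2}e^{-isH}Ae^{-irH}\psi\|^2\le CM\tn A^2\|\cN^{1/2}\psi\|^2 .
\]
For $x\in Z^+$ we have $n_x^{[L-1]}\le G_{4M}$. Moreover $\tau|Z|\sqrt{LM}\le C|X|R^{d+2}$. Since \eqref{HPi} vanishes, Lemma \ref{lem:compare} yields
\begin{align}
\big\|(e^{-isH}-e^{-is\tilde H})\psi\big\|&\le C|X|R^{d+2}\|\cN^{1/2}\psi\|,\label{comp1}\\
\big\|(e^{-isH}-e^{-is\tilde H})Ae^{-irH}\psi\big\|&\le C|X|R^{d+2}\tn A\,\|\cN^{1/2}\psi\|.\label{comp2}
\end{align}
Now
\[
A_t-\tilde A_t=(e^{itH}-e^{it\tilde H})Ae^{-itH}+e^{it\tilde H}A(e^{-itH}-e^{-it\tilde H}).
\]
We combine \eqref{comp1}, \eqref{comp2} and \eqref{step0}, and note that $e^{-q}\|\psi\|\le\|\cN^{1/2}\psi\|$. This proves \eqref{gen1} with $A^<_t$ in place of $[A_t]_R$. For arbitrary bounded $A$,
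\[
|\lan\psi,(A_t-\tilde A_t)\psi\ran|\le2\|A\|\,\|\psi\|\,\|(e^{-itH}-e^{-it\tilde H})\psi\|,
\]
so \eqref{comp1} and \eqref{step0} prove \eqref{gen2} with the same replacement.

Finally, apply these two estimates to the hopping matrix $J_{xy}\one(x,y\in X_R)$. It has the same bound $\kappa_0$ and the same range as $J$. It evolves $A$ into $[A_t]_R$, and it leads to the same operator $A^<_t$. The triangle inequality gives \eqref{gen1} and \eqref{gen2}.
\end{proof}

\begin{proof}[Proof of Theorems \ref{thm:main} and \ref{thm:approx}]
Let $z:=R/\tau^{3/2}$ and $q:=c_1z$, where $c_1\le1/C_*$ is a small constant. If $q<1$, both claims hold trivially for large $C$. Otherwise Theorem \ref{thm:general} applies, and $M\ge c_*z^2/2$. For small $c_1$, \eqref{initial} gives $\lan\varphi,n_x^{[M]}\varphi\ran\le Ce^{-2q}$ on $X_R\setminus X$. Therefore
\begin{equation}\label{Nphi}
\lan\varphi,\cN\varphi\ran\le Ce^{-q}|X|R^d\lan\varphi,(1+N_{X,R})\varphi\ran .
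\end{equation}
Moreover,
\begin{equation}\label{absorb}
R^{2d+2}e^{-q/2}=\tau^{3d+3}z^{2d+2}e^{-c_1z/2}\le C\tau^{3d+3}e^{-c_1z/4}.
\end{equation}
Inserting these bounds into \eqref{gen1} proves \eqref{approx}.

Since $B$ commutes with $[A_t]_R$,
\[
\|[A_t,B]\varphi\|\le\|(A_t-[A_t]_R)B\varphi\|+\|B\|\,\|(A_t-[A_t]_R)\varphi\| .
\]
Let $\cN'$ be obtained from $\cN$ by raising the weights $e^{-d_X(x)/R}$ in $N_{X,R}$ to $1$ for $x\in Y$. Then $\cN\le\cN'\le\cN+e^{-q}N_Y$. The operator $B$ commutes with $N_Y$ and with $n_x$ for $x\notin Y$, hence with $\cN'$. Thus $\|\cN^{1/2}B\varphi\|\le\|B\|\,\|(\cN')^{1/2}\varphi\|$. Now \eqref{gen1} with $\psi=B\varphi$, together with \eqref{Nphi} and \eqref{absorb}, gives \eqref{LRB}.
\end{proof}

\appendix

\section{Proof of Lemma \ref{lem:calc}}\label{app:calc}

For $j=1,2,3$, the derivative $E^{(j)}$ is supported in $[M,2M]$ and satisfies $|E^{(j)}|\le C(q/M)^jE$. Since $q\le M$, this gives $E(u+1)\le CE(u)$. From $f^{(j)}=jE^{(j-1)}+(M+u)E^{(j)}$ we get
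\[
|f^{(j)}|\le Cq^jM^{1-j}E,\qquad j=1,2,3,
\]
and we see that $f''$ and $f'''$ are supported in $[M,2M]$. The case $j=1$ completes the proof of \eqref{calc1}.

The argument $\xi:=r+\sigma u+(1-\sigma)v$ in \eqref{D} is at most $m+1$. So the case $j=2$ gives \eqref{calc2}. Finally,
\[
\partial_uD(u,v)=\int_0^1\!\!\int_0^1\sigma f'''(\xi)\,dr\,d\sigma .
\]
Wherever $f'''(\xi)\ne0$, we have $\sigma(u+2)\le\xi+2\le4M$. Hence
\begin{equation}\label{dD}
(u+2)|\partial_uD(u,v)|\le Cq^3M^{-1}E(m).
\end{equation}
Integrating from $u$ to $u+1$ gives \eqref{calc3}.\qed

\section{Proof of Theorem \ref{thm:long}}\label{app:long}

We may assume $\|A\|=1$. We may also assume $\tau\le R$, since otherwise the claim is trivial. Set
\[
q:=4(d+p)\log R,\qquad M:=\lceil C_1q^2\tau\rceil,\qquad M_1:=2|X|M,\qquad L:=2M_1+1,
\]
where $C_1\ge8C_0$ is so large that $a\sqrt M/2\ge q$. By \eqref{initial} and \eqref{uniform},
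\[
\max_x\big\|(n_x^{[2M]})^{1/2}e^{-isH}\varphi\big\|^2\le C\tau^dMe^{-3q/4},\qquad|s|\le\tau .
\]
The operator $A$ commutes with $N_X$ and with $n_x$ for $x\notin X$. For $x\in X$,
\[
n_x^{[M_1]}\le N_X\one(N_X\ge M_1)\le|X|\sum_{y\in X}n_y^{[2M]} .
\]
So every $n_x^{[M_1]}$ has expectation at most $C\tau^dMe^{-3q/4}$ in the vector $Ae^{-itH}\varphi$. We apply \eqref{uniform} to this vector, with $M_1$ in place of $M$. For both $\chi=\varphi$ and $\chi=Ae^{-itH}\varphi$, all $x\in\Lambda$ and all $|s|\le\tau$, we obtain
\begin{equation}\label{longtail}
\lan\chi_s,n_x^{[L-1]}\chi_s\ran\le C\tau^{2d}Me^{-q/2}\le CLR^{-2p},\qquad\lan\chi_s,n_x\chi_s\ran\le CL .
\end{equation}

We now use the truncation of Section \ref{sec:LRB} with
\[
Z:=X_R,\qquad\ell:=\frac R{6(\gamma\sqrt L\,\tau+q)}\le\frac R6 .
\]
Every pair which contributes to \eqref{HPi} meets $Z$. For such a pair, $(n_x+1)n_y\Pi\le L(n_x+n_y+1)$, so $\|b_x^*b_y\Pi\chi_s\|\le CL$ by \eqref{longtail}. By \eqref{moment},
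\[
\sum_{x,y}|J_{xy}-\tilde J_{xy}|\le2|Z|\kappa_p\ell^{-p}.
\]
Lemma \ref{lem:compare} and \eqref{longtail} thus give $\|(e^{-isH}-e^{-is\tilde H})\chi\|\le C\tau R^dL\ell^{-p}$ for both vectors $\chi$. Since $L\le CR^2$, Lemma \ref{lem:barrier} gives
\[
\|\tilde A_t-A^<_t\|\le C\tau R^dL^{3/2}e^{-q}\le C\tau R^dL\ell^{-p}.
\]
As in Step 3 of the proof of Theorem \ref{thm:general}, we conclude that $\|(A_t-A^<_t)\varphi\|\le C\tau R^dL\ell^{-p}$. The same argument for the matrix $J_{xy}\one(x,y\in X_R)$ gives this bound with $[A_t]_R$ in place of $A_t$. It remains to insert $L\le C\tau(\log R)^2$ and $\ell^{-1}\le C\tau^{3/2}R^{-1}\log R$.\qed

\section{Proof of Theorem \ref{thm:degree}}\label{app:degree}

Now $V=\sum_xU(n_x)$. The form of $V$ was used only in Proposition \ref{prop:diff} and Lemma \ref{lem:barrier}. We modify these two results and then the choice of parameters.

\smallskip\noindent\textbf{The accumulation bound.}
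The function $\Omega(u,v):=(\nabla U(u)-\nabla U(v))/(u-v)$ is a symmetric polynomial. Its part of top degree is a non-zero multiple of $\sum_{j=0}^{k-2}u^jv^{k-2-j}$. For $u,v\ge0$ with $u+v$ large, it follows that
\[
|\Omega|\ge c(u+v)^{k-2},\qquad(u+2)|\partial_u\Omega|\le C|\Omega| .
\]
The function $D$ vanishes unless $\max(u,v)\ge M-1$. For large $M$, the quotient $D/\Omega$, extended by zero, is therefore smooth. It satisfies \eqref{calc2} and \eqref{dD}, and hence \eqref{calc3}, with an extra factor $M^{2-k}$.

We use $D/\Omega$ in place of $D/g$ in the definition of $S$. By \eqref{divided},
\[
\big[V,b_x^*(D/\Omega)(n_x,n_y)b_y\big]=b_x^*\big(\nabla f(n_x)-\nabla f(n_y)\big)b_y .
\]
So Step 2 in the proof of Proposition \ref{prop:diff} is unchanged, while Steps 1 and 3 gain the factor $M^{2-k}$. Theorem \ref{thm:acc} thus holds, for $M\ge C_0q^2$, with $q^2/M^{k-1}$ in place of $q^2/M$ in \eqref{acc}.

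\smallskip\noindent\textbf{The truncated dynamics.}
Here we use the usual Lieb-Robinson iteration. In the proof of Lemma \ref{lem:barrier}, redefine $\zeta_j(s)$ as the supremum of $\|[O,A^<_s]\|$ over all $O$ with $\|O\|\le1$ which are localized at a single site of $Z_j$. Then $\zeta_j\le2\|A\|$.

Let $O$ be such an operator, localized at $x\in Z_j$ with $j<j_0$. Let $T_x$ be the sum of the hopping terms of $H_0$ which involve $x$; it is bounded. For fixed $s$, the operator $O_r:=e^{i(r-s)(H_0-T_x)}Oe^{-i(r-s)(H_0-T_x)}$ is still localized at $x$. Since $O_s=O$ and $[O_0,A]=0$, Duhamel's formula gives
\[
\|[O,A^<_s]\|\le\int_0^s\big\|\big[[O_r,T_x],A^<_r\big]\big\|\,dr .
\]
Moreover,
\[
[O_r,T_x]=-\sum_y\big(J^0_{xy}[O_r,\tilde b_x^*]\tilde b_y+J^0_{yx}\tilde b_y^*[O_r,\tilde b_x]\big).
\]
Each term is a product of two single-site operators, of norms at most $2\sqrt L$ and $\sqrt L$. Hence $\zeta_j(s)\le8\kappa_0L\int_0^s\zeta_{j+1}(r)\,dr$. Also $\|[W,A^<_s]\|\le2\kappa_0|Z|L\zeta_1(s)$. Iterating as before, we find that Lemma \ref{lem:barrier} holds with $8e\kappa_0L$ in place of $\gamma\sqrt L$.

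\smallskip\noindent\textbf{The parameters.}
Take $M:=\lfloor c_*R/\tau\rfloor$ and $L:=4M+1$, with $c_*:=(480e\kappa_0\ell)^{-1}$. Assume that $q\ge1$ and $R\ge C_*q^2\tau^{k/(k-1)}$. For large $C_*$,
\[
R\ge24\ell q,\qquad M\ge\tfrac12c_*C_*q^2\tau^{1/(k-1)}\ge1,\qquad8e\kappa_0L\tau\le R/(12\ell).
\]
Thus \eqref{step0} holds, and so does \eqref{rate} with $4q^2/M^{k-1}$ in place of $4q^2/M$. The proof of \eqref{gen1} then applies without further change.

To deduce the two theorems, take $z:=(R/\tau^{k/(k-1)})^{1/2}$ and $q:=c_1z$ with $c_1$ small. If $q\ge1$, then again $M\ge c_*z^2/2$, so \eqref{Nphi} holds. In \eqref{absorb} we use $R^{2d+2}\le\tau^{3d+3}z^{4d+4}$.\qed

\section{Proof of Corollary \ref{cor:transfer}}\label{app:transfer}

Choose $q$ as in the proof of Theorem \ref{thm:main}; again we may assume $q\ge1$. Since $e^{-it\tilde H}A=\tilde A_{-t}e^{-it\tilde H}$,
\begin{align*}
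\|e^{-itH}A\varphi-A^<_{-t}e^{-itH}\varphi\|
&\le\|(e^{-itH}-e^{-it\tilde H})A\varphi\|+\|\tilde A_{-t}-A^<_{-t}\|\\
&\quad+\|(e^{-it\tilde H}-e^{-itH})\varphi\| .
\end{align*}
By \eqref{comp2} with $r=0$, \eqref{step0} and \eqref{comp1}, the right side is at most $C|X|R^{d+2}\|\cN^{1/2}\varphi\|$. The unitary $A^<_{-t}$ is localized in $X_{R/2}$, so it does not change the reduced density matrix in $Y$. Unit vectors satisfy $\|\rho_Y(\psi)-\rho_Y(\psi')\|_1\le2\|\psi-\psi'\|$. The claim now follows from \eqref{Nphi} and \eqref{absorb}.\qed

\end{document}
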